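\documentclass[12pt,letterpaper,oneside]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{cite}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{definition}[lemma]{Definition}

\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\g}{\mathfrak{g}}

\title{The Critical Penalty Schedule for Complexity Metrics on $\mathrm{U}(2^N)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Brown, Freedman, Lin, and Susskind conjectured that all complexity metrics on $\mathrm{U}(2^N)$ whose penalties exceed a critical schedule have nearly the same distance function at large distances. We prove a quantitative form of this conjecture and find the critical schedule, at every exponential length scale. Above it, distances agree with those of the infinite-cliff metric up to a factor $1+o(1)$. If a nondecreasing schedule falls below it at a single weight, then most points of a metric ball are exponentially farther away in the infinite-cliff metric. The critical schedule is much larger than the candidates proposed so far. For cliff metrics, the critical penalty is $(4e^{-3/4})^{N^2+o(N^2)}$.
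\end{abstract}

\section{Introduction}

In Nielsen's geometric approach to quantum computation \cite{Nielsen,NDGD}, the complexity of a unitary operator is its distance from the identity in a right-invariant metric that makes many-body directions expensive. The penalties are chosen by hand, so it is important to know when the choice stops mattering. Brown, Freedman, Lin, and Susskind \cite[Conjecture~1]{BFLS} conjectured that there is a \emph{critical schedule} of penalties, and that all schedules above it give approximately the same distances between well-separated points. They left open what this schedule is and how close the agreement is. In this paper, we answer both questions.

The Lie algebra $\g=\mathfrak{u}(2^N)$ has a basis of \emph{generalized Pauli matrices}
\[
P=-\sqrt{-1}\,\sigma_{i_1}\otimes\cdots\otimes\sigma_{i_N},\qquad i_1,\dots,i_N\in\{0,1,2,3\},
\]
where $\sigma_0$ is the identity and $\sigma_1,\sigma_2,\sigma_3$ are the Pauli matrices. This basis is orthonormal for the norm $\|X\|^2=2^{-N}\mathrm{tr}(X^\dagger X)$. The \emph{weight} $w(P)$ is the number of nonzero indices, and $X_k$ denotes the component of $X$ of weight $k$. A \emph{penalty schedule} is a sequence $I=(I_0,\dots,I_N)$ in $[1,\infty]$ with $I_0=I_1=I_2=1$. It defines a right-invariant metric by
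\[
\|X\|_I^2=\sum_k I_k\|X_k\|^2,
\]
where an infinite penalty forbids the corresponding directions. We write $d_I$ for the distance and $B_I(L)$ for the closed ball of radius $L$ about $\Id$. The choice $I_k=q$ for all $k\geq3$ gives the \emph{cliff metric} $d_q$. Thus $d_1$ is bi-invariant, and the sub-Riemannian \emph{infinite-cliff metric} $d_\infty$ is the largest of all the $d_I$. The conjecture therefore asks for which schedules $d_I$ is close to $d_\infty$, uniformly as $N\to\infty$.

Several candidates for the critical schedule have been put forward. Freedman \cite{Freedman} worked under the ansatz that an exponential schedule is critical. The binomial schedules, given by powers of $\binom Nk3^k$, were considered in \cite{BFLS}; see also \cite[Section~2.2]{BrownPoly}. Extending \cite{NDGD}, Brown \cite{BrownPoly} proved that many schedules are polynomially equivalent if an error is allowed at the endpoint. Further evidence came from diameters \cite{BrownLower,FangTypical,FangVariable}. Most recently, Liu and Zheng \cite{LZ} showed that the diameters of $d_q$ and $d_\infty$ have the same exponential growth rate once $q\geq2^{4N}$, and they suggested $2^{4N}$ as the critical cliff penalty. These results do not give agreement of the distance functions themselves.

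Let
\[
p_j=4^{-N}\sum_{i\leq j}\binom Ni3^i
\]
be the proportion of generalized Pauli matrices of weight at most $j$. For a length $L\geq1$, define
\begin{equation}\label{eq:critical}
\bar I_k(L)=\prod_{j=2}^{k-1}\max\Bigl\{1,\frac1{Lp_j}\Bigr\}^{2},\qquad 3\leq k\leq N.
\end{equation}
Let $\mu$ be the normalized Haar measure. Our main result says that \eqref{eq:critical} is the critical schedule for distances beyond $L$.

\begin{theorem}\label{thm:main}
Fix $\psi\in[0,\ln4)$ and $\delta\in(0,1)$, and set $L=e^{\psi N}$. There is $c>0$ such that the following hold for all sufficiently large $N$ and every schedule $I$.
\begin{enumerate}
\item[(1)] If $I_k\geq\bar I_k(L)^{1+\delta}$ for every $k\geq3$, then, for all $x,y\in\mathrm{U}(2^N)$,
\[
0\leq d_\infty(x,y)-d_I(x,y)\leq e^{-N^{3/4}}\bigl(L+d_I(x,y)\bigr).
\]
\item[(2)] If $I$ is nondecreasing and $I_k\leq\bar I_k(L)^{1-\delta}$ for some $k\geq3$, then
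\[
\mu\bigl(B_\infty(e^{cN}L)\bigr)\leq e^{-4^N}\mu\bigl(B_I(L)\bigr).
\]
\end{enumerate}
\end{theorem}

For $L=1$, part~(1) is the conjectured universality: all schedules above $\bar I(1)^{1+\delta}$ give the same distances, up to a factor $1+o(1)$, whenever these distances are at least one. Part~(2) shows that no penalty can be lowered by a fixed power within the class of nondecreasing schedules. If one is, then all but a fraction $e^{-4^N}$ of the points in any $d_I$-ball of radius $L$, wherever it is centered, have $d_\infty$-distance more than $e^{cN}L$ from $\Id$.

For fixed $k$ we have $\bar I_k(1)=16^{(k-2)N-o(N)}$. So the value $2^{4N}$ suggested in \cite{LZ} is correct at weight three, but too small at every higher weight. To describe the large weights, put
\[
\mathcal D(x)=x\ln\frac{4x}3+(1-x)\ln\bigl(4(1-x)\bigr),\qquad
\beta(\psi)=\int_0^{3/4}\max\{\mathcal D(x)-\psi,0\}\dd x .
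\]
The function $\mathcal D$ decreases from $\ln4$ to $0$ on $[0,3/4]$. The function $\beta$ is continuous and strictly decreasing on $[0,\ln4]$, with $\beta(0)=\ln2-\frac38$ and $\beta(\ln4)=0$. For cliff metrics we can compute the largest additive discrepancy
\[
\Delta(q)=\sup_{x,y}\bigl(d_\infty(x,y)-d_q(x,y)\bigr).
\]

\begin{theorem}\label{thm:cliff}
Let $q=q_N$ satisfy $\frac{\ln q}{2N^2}\to b\in[0,\infty)$.
\begin{enumerate}
\item[(1)] If $b>\ln2-\frac38$, then $\Delta(q)\to0$.
\item[(2)] If $b<\ln2-\frac38$, then $\frac1N\ln\Delta(q)\to\psi$, where $\psi\in(0,\ln4]$ is defined by $\beta(\psi)=b$. Moreover, for every $\psi'\in[0,\psi)$ and all sufficiently large $N$,
\[
\mu\bigl(B_\infty(e^{\psi'N})\bigr)\leq e^{-4^N}\mu\bigl(B_q(1)\bigr).
\]
\end{enumerate}
\end{theorem}

Hence the critical cliff penalty is $(4e^{-3/4})^{N^2+o(N^2)}$. The case $b=0$ rules out all the candidates above. Indeed, if all penalties are at most $e^{o(N^2)}$, then most points of the unit ball have infinite-cliff complexity $4^{N-o(N)}$, which has the same growth rate as the diameter. Another consequence comes from Theorem~\ref{thm:main}(2) with $I_3=1$ and $I_k=\infty$ for $k\geq4$: most unitaries that three-local Hamiltonians of norm one reach in unit time require exponential time with two-local Hamiltonians of norm one. In the gate model, by contrast, passing from three-qubit to two-qubit gates costs a constant factor.

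Like the conjecture, our theorems concern exact distances. They are consistent with \cite{NDGD,BrownPoly}, and they show that the endpoint error allowed there cannot be removed. We do not determine the lower threshold that applies when an error is allowed.

The proof has two parts. The first is a form of the ball-box theorem (see \cite{Montgomery}) with sharp dependence on $N$ at leading exponential order. It builds directions of high weight by conjugating directions of low weight along a tree of short curves. The second approximates an arbitrary curve by correcting its errors of weight $k$ on a time scale that depends on $k$. This gives Theorem~\ref{thm:main}(1), and it also bounds the number of parameters needed to describe an infinite-cliff ball. Comparing the metrics through covering numbers was proposed in \cite{BFLS,Freedman}. The passage from a description with few parameters to a bound on Haar measure follows \cite{LZ}, where a Dyson expansion on a single time scale is used. Successive correction of errors is also familiar from the Solovay--Kitaev algorithm \cite{DN}.

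Section~2 contains the preliminaries. Section~3 constructs short curves to unitaries near the identity, and Section~4 proves the multiscale approximation and the measure estimate. The two theorems are proved in Section~5.

\section{Preliminaries}

Throughout, $N$ is sufficiently large in terms of the fixed parameters, and
\[
K=\lfloor3N/4\rfloor,\qquad \lambda=N^{3/4}.
\]
We often use that $N^{O(N^{2/3})}\leq e^{\lambda}$. Generalized Pauli matrices will be called \emph{Paulis}.

\subsection{Weights and dimensions}

Let $V_k$ be the span of the Paulis of weight $k$, and let $V_{\leq k}=V_0\oplus\cdots\oplus V_k$. The orthogonal projections onto these spaces are $\Pi_k$ and $\Pi_{\leq k}$. Their dimensions are $n_k=\binom Nk3^k$ and $m_k=4^Np_k$. For $X=\sum x_PP$, put $\|X\|_{\ell^1}=\sum|x_P|$. Then
\[
\|X\|\leq\|X\|_{\op}\leq\|X\|_{\ell^1}\leq2^N\|X\|.
\]
For Paulis $P$ and $Q$, either $[P,Q]=0$, or $[P,Q]=\pm2S$ for a Pauli $S$ with $w(S)\leq w(P)+w(Q)-1$.

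\begin{lemma}\label{lem:count}
Fix $\psi\in[0,\ln4)$, and set $L=e^{\psi N}$ and $\hat p_j=\min\{1,Lp_j\}$.
\begin{enumerate}
\item[(1)] We have $m_{k+1}\leq4Nm_k$ for all $k$, $m_k\leq Nn_k$ for $k\leq K$, and $p_K\geq N^{-3}$.
\item[(2)] For $k\leq K$, $\ln p_k=-N\mathcal D(k/N)+O(\ln N)$. Moreover,
\[
\prod_{j=2}^K\hat p_j=\exp\bigl(-\beta(\psi)N^2+O(N\ln N)\bigr).
\]
\item[(3)] For $3\leq k\leq N$, $\ln\bar I_k(L)\geq\beta(\psi)N(k-2)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The ratio $n_{k+1}/n_k=3(N-k)/(k+1)$ is at most $3N$. It is at least $1$ for $k<K$, and at most $1$ for $k>K$. This gives the first two claims in~(1), and also $m_{K+1}\geq4^N/(N+1)$, which gives the third. Part~(2) follows from~(1), Stirling's formula and the monotonicity of $\mathcal D$. Finally, $\ln\bar I_k(L)/(k-2)$ is the average of the nonincreasing sequence $2\ln(1/\hat p_j)$ over $2\leq j<k$. It is therefore smallest for $k=N$, where it equals $(2\beta(\psi)+o(1))N$.
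\end{proof}

\subsection{Complexity metrics and bi-invariant geometry}

A \emph{control} is a bounded measurable map $u:[0,T]\to\g$. Its \emph{endpoint} is $\gamma(T)$, where $\dot\gamma=u\gamma$ and $\gamma(0)=\Id$, and its length is $\int\|u\|_I\dd t$. Put $\C_I(g)=d_I(\Id,g)$. By right invariance,
\[
\C_I(gh)\leq\C_I(g)+\C_I(h),\qquad \C_I(g^{-1})=\C_I(g).
\]
We also have $\C_I\leq\C_\infty$ and $d_1(e^X,e^Y)\leq\|X-Y\|$. The power series of the logarithm shows that it is $2$-Lipschitz for $\|\cdot\|_{\op}$ on $\{g:\|g-\Id\|_{\op}\leq\frac12\}$.

\begin{lemma}[{\cite[Lemma~2.6 and the proof of Lemma~3.1]{LZ}}]\label{lem:LZ}
The diameter of $d_\infty$ is $O(N4^N)$. For every finite $q$ and every $U\in\mathrm U(2^N)$, there is $g$ with $\C_\infty(g)\leq\C_q(U)$ and $d_1(U,g)\leq\C_q(U)/\sqrt q$.
\end{lemma}

Here $g$ is the endpoint of the projection to $V_{\leq2}$ of a minimizing control.

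\begin{lemma}\label{lem:volume}
If $0<r\leq R\leq4^{-N}$, then $\mu(B_1(r))\leq2(r/R)^{4^N}\mu(B_1(R))$.
\end{lemma}

\begin{proof}
For $r\leq4^{-N}$, the exponential map is a bijection from $\{\|X\|\leq r\}$ onto $B_1(r)$. If $X$ has eigenvalues $\sqrt{-1}\theta_i$, its Jacobian at $X$ is the product over $i<j$ of $(\sin t_{ij}/t_{ij})^2$, where $t_{ij}=(\theta_i-\theta_j)/2$. This lies in $[\frac12,1]$, because $\sum_{i<j}(\theta_i-\theta_j)^2\leq4^N\|X\|^2\leq4^{-N}$.
\end{proof}

\subsection{Pauli rotations and product formulas}

The next lemma is a variant of the exact pulse identities of Clinton, Bausch, and Cubitt \cite{CBC}.

\begin{lemma}\label{lem:rotation}
Let $k\geq2$ and $r\geq1$ be integers, and suppose that $I_0,\dots,I_k\leq q$. If $w(P)\leq r(k-1)+1$ and $|x|\leq1$, then
\[
\C_I(e^{xP})\leq5^r\sqrt q\,|x|^{1/r}.
\]
\end{lemma}

\begin{proof}
We use induction on $r$. The claim is clear if $x=0$ or $w(P)\leq k$, which covers $r=1$. Otherwise write $P=AB$, where $A$ and $B$ are, up to sign, anticommuting Paulis of weights $k$ and $w(P)-k+1$ whose supports share one qubit. Then $A,B,P$ multiply like the quaternion units. Put $\alpha=|x|^{1/r}\geq|x|$, and choose $2t,y\in[-\frac\pi2,\frac\pi2]$ with $\sin2t=\tan x/\tan\alpha$ and $\sin y=\sin x/\sin\alpha$. Then
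\[
e^{tB}e^{xP}e^{tB}=e^{2tB}\cos x+P\sin x=e^{y(B\cos\alpha+P\sin\alpha)}=e^{\alpha A/2}e^{yB}e^{-\alpha A/2}.
\]
Both $|t|$ and $|y|/2$ are at most $|x|/\alpha=|x|^{(r-1)/r}$. So $e^{xP}$ is a product of four rotations about $B$ by at most this angle and two rotations about $A$ by $\alpha/2$. Its complexity is at most $(4\cdot5^{r-1}+1)\sqrt q\,|x|^{1/r}$.
\end{proof}

Given $Y_1,\dots,Y_M\in\g$, a \emph{sweep} is a product $e^{cY_1}\cdots e^{cY_M}$ or $e^{cY_M}\cdots e^{cY_1}$ with $|c|\leq1$. Suzuki's formula of order $2\nu$ \cite{Suzuki} is a product $S$ of $2\cdot5^{\nu-1}$ sweeps, with constants $c$ that depend only on $\nu$. When each $Y_\alpha$ is replaced by $tY_\alpha$, it agrees with $\exp(t\sum Y_\alpha)$ through order $t^{2\nu}$. Bounding the next derivative of both expressions gives
\begin{equation}\label{eq:suzuki}
\Bigl\|S-\exp\sum_\alpha Y_\alpha\Bigr\|_{\op}\leq\Bigl(5^\nu\sum_\alpha\|Y_\alpha\|_{\op}\Bigr)^{2\nu+1}.
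\end{equation}

\section{Short curves to unitaries near the identity}

In this section, we show that a complexity ball contains a bi-invariant ball of the right size. Treating the Paulis one at a time by Lemma~\ref{lem:rotation} loses a factor $e^{\Theta(N^2)}$ in the radius. Instead, we write $V_{\leq k}$ as a sum of about $m_k/m_j$ conjugates of $V_{\leq j}$, a number that is optimal by a dimension count, and then iterate.

\subsection{Reducing the weight}

\begin{definition}
An \emph{$(R,a,A)$-reduction} of $V_{\leq k}$ to $V_{\leq j}$ consists of at most $R$ elements $g_i\in B_\infty(a)$ and linear maps $\Phi_i:V_{\leq k}\to V_{\leq j}$ of norm at most $A$, such that $X=\sum_i\Ad(g_i)\Phi_iX$ for every $X\in V_{\leq k}$.
\end{definition}

Let $\Gamma$ be the finite group of automorphisms of $\g$ generated by permutations of the qubits and conjugations by one-qubit Clifford gates. It permutes the Paulis of each weight transitively, up to sign. A \emph{star} is an image under $\Gamma$ of
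\[
H_0=-\frac{\sqrt{-1}}2\,\sigma_3^{(1)}\sum_{i=2}^N\sigma_3^{(i)},
\]
where superscripts indicate qubits. A star $H$ lies in $V_2$ and has $\|H\|\leq\sqrt N$. The eigenvalues of $\ad_H$ lie in $\sqrt{-1}\{-N,\dots,N\}$.

\begin{lemma}\label{lem:interpolation}
Let $H$ be a star and $0<a\leq1$. There are $g_0,\dots,g_{2N}\in B_\infty(a)$ with the following properties.
\begin{enumerate}
\item[(1)] For $n\geq1$, $\ad_H^n$ is a real linear combination of the $\Ad(g_l)$ with coefficients bounded by $36^{2N}n!\,(\sqrt N/a)^n$.
\item[(2)] For real $\theta$, $\Ad(e^{\theta H})$ is such a combination with coefficients bounded by $(N/a)^{2N}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $\theta_*=a/\sqrt N$, $\theta_l=l\theta_*/(2N)$ and $g_l=e^{\theta_lH}$. Since $\Ad(e^{\theta H})$ is a trigonometric polynomial of degree at most $N$ in $\theta$,
\[
\Ad(e^{\theta H})=\sum_{l=0}^{2N}f_l(\theta)\Ad(g_l),\qquad
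f_l(\theta)=\prod_{l'\neq l}\frac{\sin((\theta-\theta_{l'})/2)}{\sin((\theta_l-\theta_{l'})/2)}.
\]
The product of the denominators has absolute value at least
\[
\Bigl(\frac{\theta_*}{2\pi N}\Bigr)^{2N}l!\,(2N-l)!\geq\Bigl(\frac{\theta_*}{18}\Bigr)^{2N}.
\]
This proves~(2). On the complex disc $|\theta|\leq\theta_*$, each numerator is bounded by $2\theta_*$, so $|f_l|\leq36^{2N}$. Cauchy's estimate for $f_l^{(n)}(0)$ proves~(1).
\end{proof}

\begin{lemma}\label{lem:raise}
Let $2\leq j<w\leq K$. There are at most $20N^3m_w/m_j$ stars $H_i$, and linear maps $\Phi_i:V_w\to V_j$ of norm at most $2$, such that
\[
X-\sum_i\ad_{H_i}^{w-j}\Phi_iX\in V_{\leq w-1}\qquad\text{for every }X\in V_w.
\]
\end{lemma}

\begin{proof}
Let $W\subset V_j$ be spanned by the Paulis of weight $j$ that have $\sigma_1$ on the first qubit and at most $N-w$ factors $\sigma_3$. There are $jn_j/(3N)$ Paulis of weight $j$ with $\sigma_1$ on the first qubit. By symmetry among the three letters on the other qubits, at least a third of them have at most $(j-1)/3\leq N-w$ factors $\sigma_3$. Hence $d:=\dim W\geq n_j/(9N)$.

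We claim that
\begin{equation}\label{eq:expand}
\|\Pi_w\ad_{H_0}^{w-j}Y\|\geq\|Y\|\qquad\text{for }Y\in W.
\end{equation}
Consider the Paulis with $\sigma_1$ or $\sigma_2$ on the first qubit and a fixed pattern of factors $\sigma_1,\sigma_2$ on the other qubits. Let $E$ be the set of remaining qubits. Such a Pauli is determined by its first factor and by the subset of $E$ carrying $\sigma_3$. The span of these Paulis is invariant under $\ad_{H_0}$, which acts on it as $J\otimes(\mathsf U+\mathsf D)$. Here $J$ maps $\sigma_1\mapsto\sigma_2\mapsto-\sigma_1$, the operator $\mathsf U$ sends a subset of $E$ to the sum of the subsets obtained by adding one element, and $\mathsf D$ is the adjoint of $\mathsf U$. Different patterns give orthogonal subspaces, so it suffices to treat one pattern.

The elements of $W$ with this pattern correspond to subsets of one size $z\leq N-w$, and $|E|=z+N-j$. On them, $\Pi_w\ad_{H_0}^{w-j}=J^{w-j}\otimes\mathsf U^{w-j}$. The operators $\mathsf U,\mathsf D$ generate a representation of $\mathfrak{sl}_2$ (see \cite{Proctor}). It is an orthogonal sum of strings $f,\mathsf Uf,\mathsf U^2f,\dots$, where $\mathsf Df=0$, $f$ is supported on subsets of some size $z_0$, and
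\[
\|\mathsf U^{t+1}f\|^2=(t+1)(|E|-2z_0-t)\,\|\mathsf U^tf\|^2 .
\]
Along such a string, norms do not decrease until the size $|E|-z_0$ is reached. A string that meets size $z$ has $z_0\leq z$, so $|E|-z_0\geq N-j\geq z+w-j$. This proves \eqref{eq:expand}.

Let $W'=\Pi_w\ad_{H_0}^{w-j}W$, a subspace of $V_w$ of dimension $d$. Average the orthogonal projection onto $\gamma W'$ over $\gamma\in\Gamma$. The result commutes with conjugation by every Pauli, so it is diagonal in the Pauli basis. By transitivity, it is $d/n_w$ times the identity of $V_w$. Starting from $M_0=\Id$ on $V_w$, we can therefore choose $\gamma_1,\gamma_2,\ldots\in\Gamma$ as follows. If $Q_i$ is the projection onto $\gamma_iW'$ and $M_i=(\Id-Q_i)M_{i-1}$, then the Hilbert--Schmidt norms satisfy
\[
\|M_i\|_{\mathrm{HS}}^2\leq(1-d/n_w)\|M_{i-1}\|_{\mathrm{HS}}^2 .
\]
After $R=\lceil(n_w/d)\ln(4n_w)\rceil\leq20N^3m_w/m_j$ steps, $M_R$ has norm at most $\frac12$. Thus
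\[
X=\sum_{i=1}^RQ_iM_{i-1}(\Id-M_R)^{-1}X,
\]
and the $i$-th term is an element of $\gamma_iW'$ of norm at most $2\|X\|$. Put $H_i=\gamma_iH_0$, and let $\Phi_iX\in\gamma_iW$ be the preimage of this term under $\Pi_w\ad_{H_i}^{w-j}$. The lemma follows from \eqref{eq:expand} and $\ad_{H_i}^{w-j}V_j\subset V_{\leq w}$.
\end{proof}

\begin{lemma}\label{lem:reduction}
Let $0<a\leq1$.
\begin{enumerate}
\item[(1)] If $2\leq j<k\leq K$ and $k-j\leq\sqrt N$, there is an $(N^6m_k/m_j,\,a,\,N^{4N}a^{-(k-j)})$-reduction of $V_{\leq k}$ to $V_{\leq j}$.
\item[(2)] There is an $(N^6,\,a,\,(N/a)^{2N})$-reduction of $\g$ to $V_{\leq K}$.
\end{enumerate}
\end{lemma}

\begin{proof}
For~(1), let $X\in V_{\leq k}$. Use Lemma~\ref{lem:raise} to remove the top component of the current remainder, for $w=k,k-1,\dots,j+1$ in turn. Each step multiplies the norm of the remainder by at most
\[
1+40N^3(4N)^{\sqrt N}N^{\sqrt N}\leq N^{3\sqrt N}.
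\]
We obtain $X=Y_0+\sum_i\ad_{H_i}^{e_i}Y_i$, with $1\leq e_i\leq k-j$ and at most $20N^{7/2}m_k/m_j$ terms in the sum. The $Y_i\in V_{\leq j}$ depend linearly on $X$, and $\|Y_i\|\leq2N^{3N}\|X\|$. Now apply Lemma~\ref{lem:interpolation}(1) to each term of the sum.

For~(2), let $P$ be a Pauli of weight $w>K$. Some $\sigma\in\{\sigma_1,\sigma_2,\sigma_3\}$ occurs in $P$ at least $w/3$ times. Choose a qubit $i_0$ in the support of $P$, with a factor different from $\sigma$ if possible. Choose $\tau\in\{\sigma_1,\sigma_2,\sigma_3\}$ that anticommutes with this factor, and let
\[
H=-\frac{\sqrt{-1}}2\,\tau^{(i_0)}\sum_{i\neq i_0}\sigma^{(i)} .
\]
Then $\Ad(e^{\pi H/2})P$ is a Pauli up to sign, in which $\sigma_0$ and $\sigma$ have been exchanged on all qubits other than $i_0$. It has at least $\min\{w/3,w-1\}>N/4$ identity factors, so its weight is at most $K$. At most $9N$ stars occur in this way. Sorting the Paulis by their stars gives $X=Y_0+\sum_H\Ad(e^{-\pi H/2})Y_H$, where $Y_0,Y_H\in V_{\leq K}$ are linear in $X$ and have norm at most $\|X\|$. Now apply Lemma~\ref{lem:interpolation}(2).
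\end{proof}

\subsection{A ball-box estimate}

\begin{proposition}\label{prop:synthesis}
Let $I$ be a schedule, $\ell>0$ and $0<\xi\leq1$. Assume either that $N^{2/3}\leq k\leq K$, or that $k=N$ and $\ell\geq e^{-2\lambda}$. Let $2\leq j\leq\min\{k,K\}$, and suppose that
\begin{equation}\label{eq:seed}
\C_I(e^{xP})\leq e^{-3\lambda}\ell/m_k\qquad\text{whenever }w(P)\leq j\text{ and }|x|\leq\xi .
\end{equation}
Put
\[
\epsilon=\xi\,e^{-20\lambda k}\prod_{i=j}^{\min\{k,K\}-1}\min\Bigl\{1,\frac{\ell m_i}{m_k}\Bigr\}.
\]
Then there is a continuous map $S:\{X\in V_{\leq k}:\|X\|\leq\epsilon\}\to B_I(\ell)$ with
\[
\|S(X)-e^X\|_{\op}\leq e^{-N^{2.1}}.
\]
If $k=N$ and $\epsilon\geq4e^{-N^{2.1}}$, then $B_1(\epsilon/2)\subset B_I(\ell)$.
\end{proposition}

\begin{proof}
Choose integers $k=k_0>k_1>\dots>k_v=j$ with $0\leq v\leq3k/\sqrt N$, such that $k_1=K$ if $k=N$ and all other gaps are at most $\sqrt N$. For $1\leq t\leq v$, take the reduction of $V_{\leq k_{t-1}}$ to $V_{\leq k_t}$ from Lemma~\ref{lem:reduction} with
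\[
a=a_t:=\min\{1,\,e^{-3\lambda}\ell\,m_{k_t}/m_k\},
\]
and denote its group elements by $g^{(t)}_i$. Composing these reductions gives a tree with at most $N^{6t}m_k/m_{k_t}\leq e^{\lambda/2}m_k/m_{k_t}$ vertices at depth $t$. Each leaf carries a product $g^{(1)}_{i_1}\cdots g^{(v)}_{i_v}$ and a vector in $V_{\leq j}$. Expand these vectors in Paulis, and list the leaves in lexicographic order. This gives
\[
X=\sum_{\alpha=1}^Mx_\alpha\Ad(g_\alpha)P_\alpha,\qquad w(P_\alpha)\leq j,\qquad M\leq e^{\lambda/2}m_k,
\]
where $g_\alpha$ and $P_\alpha$ do not depend on $X$, and $x_\alpha$ is linear in $X$.

The common initial factors of $g_\alpha$ and $g_{\alpha+1}$ cancel in $g_\alpha^{-1}g_{\alpha+1}$. So each edge of the tree is counted twice in the following sum:
\begin{equation}\label{eq:tour}
\C_\infty(g_1)+\sum_{\alpha<M}\C_\infty(g_\alpha^{-1}g_{\alpha+1})+\C_\infty(g_M)
\leq2\sum_{t=1}^ve^{\lambda/2}\frac{m_k}{m_{k_t}}a_t\leq e^{-2\lambda}\ell .
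\end{equation}

Next we bound the coefficients. For a gap of size at most $\sqrt N$, Lemma~\ref{lem:count}(1) gives
\[
a_t^{-1}\leq e^{4\lambda}\max\{1,m_k/(\ell m_i)\}\qquad\text{for }k_t\leq i<k_{t-1}.
\]
If $k=N$, then $a_1\geq e^{-6\lambda}$, so the first reduction has norm at most $e^{13\lambda N}$. Also, $N^{4Nv}$ and $M$ are both at most $e^{\lambda k}$. Multiplying these bounds, we find that $\|X\|\leq\epsilon$ implies
\[
\sum_\alpha|x_\alpha|\leq\xi e^{-\lambda k}.
\]

Let $S(X)$ be Suzuki's formula for $Y_\alpha=x_\alpha\Ad(g_\alpha)P_\alpha$ with $\nu=\lceil\lambda/2\rceil$, so that $5^\nu\leq e^\lambda$. By \eqref{eq:suzuki}, its error is at most $e^{-\lambda^2(k-1)}\leq e^{-N^{2.1}}$. A sweep is the product of the factors $g_\alpha e^{cx_\alpha P_\alpha}g_\alpha^{-1}$ in increasing or decreasing order. By \eqref{eq:seed} and \eqref{eq:tour}, its complexity is at most $2e^{-2\lambda}\ell$. There are at most $e^\lambda$ sweeps, so $\C_I(S(X))\leq\ell$.

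For the last assertion, note that $2^N\epsilon\to0$. Thus $f(X)=\log S(X)$ is defined and continuous on the ball $\{\|X\|\leq\epsilon\}$ of $\g$, and $\|f(X)-X\|\leq\epsilon/2$. If $\|Y\|\leq\epsilon/2$, the map $X\mapsto Y+X-f(X)$ sends this ball into itself. By Brouwer's theorem it has a fixed point $X$, and then $S(X)=e^Y$.
\end{proof}

\begin{corollary}\label{cor:synthesis}
\begin{enumerate}
\item[(1)] Let $3\leq k\leq K$ and $0<\ell\leq1$. Suppose that $X=\sum x_PP\in V_{\leq k}$ satisfies
\[
\|X\|_{\ell^1}\leq\epsilon_k(\ell):=\prod_{i=1}^{k-1}\frac{e^{-40\lambda}\ell\,m_i}{m_k}.
\]
If $k<N^{2/3}$, then $\prod_Pe^{x_PP}\in B_\infty(\ell)$. If $k\geq N^{2/3}$, then $B_\infty(\ell)$ contains an element within $e^{-N^{2.1}}$ of $e^X$ in operator norm.
\item[(2)] With $L$ and $\hat p_j$ as in Lemma~\ref{lem:count},
\[
B_1\Bigl(e^{-25\lambda N}\prod_{j=2}^K\hat p_j\Bigr)\subset B_\infty(e^{-2\lambda}L).
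\]
\end{enumerate}
\end{corollary}

\begin{proof}
If $k<N^{2/3}$, Lemma~\ref{lem:rotation} with two-local controls and $r=k-1$ bounds the complexity of the product by $m_k5^ke^{-40\lambda}\ell\leq\ell$. The other claims follow from Proposition~\ref{prop:synthesis} for the infinite-cliff metric, with $j=2$ and
\[
\xi=\min\{1,e^{-3\lambda}\ell/m_k\}\geq e^{-4\lambda}\min\{1,\ell m_1/m_k\}.
\]
For~(2), take $k=N$ and $\ell=e^{-2\lambda}L$, and note that then $\epsilon\geq e^{-O(N^2)}$.
\end{proof}

\section{Multiscale approximation of curves}

In this section, we approximate an arbitrary curve by a product of corrections. On a time interval of length $h$, an error of weight $k$ produces an error of weight $k+1$ that is smaller by a factor of roughly $h$. We therefore remove the errors of weight at most $k$ at regular times $h_k$ apart, where $h_k$ increases with $k$.

Fix an integer $2\leq k_*\leq K$ and integer powers of two $r_2\leq\dots\leq r_{k_*}\leq1$. Put $r_k=1$ for $k>k_*$. For $k\geq2$, define
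\[
h_k=\frac{r_k}{N^2},\qquad\phi(k)=\prod_{i=2}^{k-1}r_i,\qquad
\Bigl|\sum_Px_PP\Bigr|_k=\sum_P\frac{|x_P|}{\phi(\max\{w(P),k\})}.
\]
Then $|X|_k\leq|X|_{k+1}$, with equality if $\Pi_{\leq k}X=0$.

\begin{lemma}\label{lem:bracket}
Let $k\geq2$, and let $g$ be the endpoint of a control $u$.
\begin{enumerate}
\item[(1)] $|[X,Y]|_{k+1}\leq2r_k^{-1}|X|_2|Y|_k$ for all $X,Y\in\g$.
\item[(2)] $|\Ad(g)Y|_k\leq\exp\bigl(2r_k^{-1}\int|u|_2\dd t\bigr)|Y|_k$ for all $Y\in\g$.
\item[(3)] If $s=\int|u|_k\dd t\leq r_k/8$, then $g=e^Z$ with $|Z-\int u\dd t|_{k+1}\leq4s^2/r_k$.
\end{enumerate}
\end{lemma}

\begin{proof}
For~(1), it suffices to consider Paulis $P,Q$ with $[P,Q]=\pm2S$. Put $a=\max\{w(P),2\}$ and $b=\max\{w(Q),k\}$. Then $\max\{w(S),k+1\}\leq a+b-1$. Since the $r_i$ are nondecreasing,
\[
\phi(a+b-1)=\phi(b)\,r_b\,r_{b+1}\cdots r_{b+a-2}\geq\phi(b)\,r_k\,\phi(a).
\]
This proves~(1), and (2) follows by Gronwall's inequality.

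For~(3), we use Magnus's equation \cite{Magnus} for the logarithm of the curve,
\[
\dot Z=u+\sum_{i\geq1}\frac{\mathsf b_i}{i!}\ad_Z^iu,\qquad Z(0)=0,
\]
where the Bernoulli numbers satisfy $|\mathsf b_i|/i!\leq2^{-i}$. As long as $|Z|_k\leq2s$, part~(1) shows that the series converges and that
\[
|\dot Z-u|_{k+1}\leq\sum_{i\geq1}(2s/r_k)^i|u|_k\leq(4s/r_k)|u|_k .
\]
Integration gives the stated bound. It also gives $|Z|_k\leq3s/2$, so the assumption on $Z$ persists on the whole interval.
\end{proof}

Part~(3) applies in particular to products of exponentials, which are endpoints of piecewise constant controls.

Let $T$ be a positive integer. For $2\leq k\leq k_*$, divide $[0,T]$ into intervals of length $h_k$, called the \emph{intervals of level $k$}. These partitions are nested. For $3\leq k\leq k_*$, set
\[
\mathcal X_k=\{X\in V_{\leq k}:\|X\|_{\ell^1}\leq3h_k\phi(k)\}=\{X\in V_{\leq k}:|X|_k\leq3h_k\}.
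\]

\begin{proposition}\label{prop:multiscale}
Suppose that, for $3\leq k\leq k_*$, we are given maps $c_k:\mathcal X_k\to\mathrm U(2^N)$ such that
\begin{equation}\label{eq:corrector}
c_k(X)=e^{X+F}\qquad\text{for some }F\in\g\text{ with }|F|_{k+1}\leq36h_k/N^2 .
\end{equation}
Let $g$ be the endpoint of a control $u$ on $[0,T]$ with $|u(t)|_2\leq1$. Then
\[
d_1(g,\tilde g)\leq2T\phi(k_*+1),
\]
where $\tilde g$ is the product of the following factors, in an order that does not depend on $u$:
\begin{enumerate}
\item[(a)] the factor $\exp(\Pi_{\leq2}\int_Ju\dd t)$ for each interval $J$ of level $2$;
\item[(b)] a factor $c_k(X_J)$, with $X_J\in\mathcal X_k$, for each interval $J$ of level $k\geq3$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $g_J$ be the endpoint of the restriction of $u$ to $J$. By induction on the level $k$ of $J$, we construct $\tilde g_J$ such that
\begin{equation}\label{eq:induction}
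g_J=e^{E_J}\tilde g_J,\qquad|E_J|_{k+1}\leq A_kh_k,
\end{equation}
where $A_2=1+16/N^2$ and $A_k=e^{2/N^2}A_{k-1}+232/N^2$. Note that $A_k\leq2$ for all $k\leq N$.

For $k=2$, put $Y=\int_Ju\dd t$ and $\tilde g_J=\exp(\Pi_{\leq2}Y)$. Lemma~\ref{lem:bracket}(3), applied to $g_J\tilde g_J^{-1}$ with $s\leq2h_2$, gives
\[
|E_J|_3\leq|Y-\Pi_{\leq2}Y|_3+16h_2/N^2\leq A_2h_2 .
\]

Now let $k\geq3$, and let $J_1,\dots,J_n$ be the intervals of level $k-1$ in $J$, in increasing order. Put
\[
\hat g=\tilde g_{J_n}\cdots\tilde g_{J_1},\qquad E_i'=\Ad(g_{J_n}\cdots g_{J_{i+1}})E_{J_i}.
\]
Substituting $\tilde g_{J_i}=e^{-E_{J_i}}g_{J_i}$ shows that $g_J=e^{E_1'}\cdots e^{E_n'}\hat g$. By Lemma~\ref{lem:bracket}(2) and the induction hypothesis,
\[
\sum_i|E_i'|_k\leq e^{2/N^2}A_{k-1}h_k\leq3h_k .
\]
Let $Y=\sum_iE_i'$ and $X_J=\Pi_{\leq k}Y\in\mathcal X_k$. Define $\tilde g_J=c_k(X_J)\hat g$, and write $c_k(X_J)=e^{X_J+F}$. Then
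\[
g_J\tilde g_J^{-1}=e^{E_1'}\cdots e^{E_n'}e^{-X_J-F}.
\]
Lemma~\ref{lem:bracket}(3) applies with $s\leq7h_k$. Since $|Y-X_J|_{k+1}=|Y-X_J|_k\leq|Y|_k$, it gives
\[
|E_J|_{k+1}\leq|Y|_k+|F|_{k+1}+196h_k/N^2\leq A_kh_k .
\]
This proves \eqref{eq:induction}.

For an interval $J$ of level $k_*$, we obtain
\[
d_1(g_J,\tilde g_J)\leq\|E_J\|_{\ell^1}=\phi(k_*+1)|E_J|_{k_*+1}\leq2h_{k_*}\phi(k_*+1).
\]
Let $\tilde g$ be the time-ordered product of these $\tilde g_J$. The errors add because $d_1$ is bi-invariant.
\end{proof}

Our first application bounds the measure of infinite-cliff balls.

\begin{proposition}\label{prop:measure}
Fix $\psi\in[0,\ln4)$ and $0<b<\beta(\psi)$. For all sufficiently large $N$,
\[
\mu\bigl(B_\infty(e^{\psi N})\bigr)\leq e^{-4^N}\mu\bigl(B_1(e^{-bN^2})\bigr).
\]
\end{proposition}

\begin{proof}
Put $L=e^{\psi N}$ and $T=\lceil8NL\rceil$. Let $k_*$ be the largest $k\leq K$ with $2N^7Tp_k\leq1$. It is at least $2$ because $\psi<\ln4$. For $2\leq k\leq k_*$, let $r_k$ be the power of two in $[N^7Tp_k,2N^7Tp_k)$. Then
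\[
\phi(k_*+1)\leq\prod_{k=2}^K\min\{1,2N^7Tp_k\}\leq N^{9N}\prod_{k=2}^K\hat p_k .
\]
Fix $b'\in(b,\beta(\psi))$ and put $\rho=e^{-b'N^2}$. By Lemma~\ref{lem:count}(2), $2T\phi(k_*+1)\leq\rho$.

Every $g\in B_\infty(L)$ is the endpoint of a control $u:[0,T]\to V_{\leq2}$ with $\|u\|\leq2L/T$. Since $m_2\leq9N^2$, this control has $|u|_2\leq1$. Apply Proposition~\ref{prop:multiscale} with $c_k(X)=e^X$. The resulting $\tilde g$ is within $\rho$ of $g$. It is determined by the Pauli coefficients of the exponents of its factors. These lie in $[-1,1]$, and their number is
\[
\sum_{k=2}^{k_*}\frac T{h_k}\,m_k\leq\frac{4^N}{N^4}.
\]
Rounding them to multiples of $4^{-N}\rho$ moves $\tilde g$ by at most $\rho$. Hence $B_\infty(L)$ is covered by at most $(3\cdot4^N/\rho)^{4^N/N^4}\leq e^{4^N}$ balls of $d_1$-radius $2\rho$. Lemma~\ref{lem:volume} now gives
\[
\frac{\mu(B_\infty(L))}{\mu(B_1(e^{-bN^2}))}\leq2e^{4^N}\bigl(2e^{-(b'-b)N^2}\bigr)^{4^N}\leq e^{-4^N}.\qedhere
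\]
\end{proof}

\section{Proof of the main results}

We now combine the curves of Section~3 with the approximation of Section~4. We keep the notation $\hat p_j=\min\{1,Lp_j\}$ and write $\bar I_k=\bar I_k(L)=\prod_{j=2}^{k-1}\hat p_j^{\,-2}$.

\begin{proof}[Proof of Theorem~\ref{thm:main}(1)]
Let $k_*$ be the largest $k\leq K$ with $Lp_k\leq1$. By Lemma~\ref{lem:count}(2), $k_*\geq\kappa N$ for some $\kappa>0$ that depends only on $\psi$. We have $\hat p_k=Lp_k$ for $k\leq k_*$, and $\hat p_k=1$ for $k_*<k\leq K$. Put
\[
B=\max\{264,27/\kappa\},\qquad\omega_k=B\lambda\ln(eN/k).
\]
For $2\leq k\leq k_*$, let $r_k$ be the power of two in $(\frac12\hat p_ke^{-\omega_k},\hat p_ke^{-\omega_k}]$. This sequence is nondecreasing.

First we compare the norms. By Lemma~\ref{lem:count}, for $3\leq k\leq N$,
\[
m_k\phi(k)^{-2}\leq\bar I_k\exp\bigl((k-2)\,O(\lambda\ln N)\bigr)\leq\bar I_k^{1+\delta}\leq I_k .
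\]
The Cauchy--Schwarz inequality therefore gives
\begin{equation}\label{eq:norms}
|X|_2\leq3N\|\Pi_{\leq2}X\|+\sum_{k\geq3}\sqrt{I_k}\,\|X_k\|\leq4N\|X\|_I .
\end{equation}

Next we construct maps $c_k$ that satisfy \eqref{eq:corrector} and take values in $B_\infty(\ell_k)$, where $\ell_k=e^{-2\lambda}h_k$. For $1\leq i<k\leq k_*$, we have $\ell_km_i/m_k\geq e^{-4\lambda-\omega_k}\hat p_{i+1}$. Hence
\[
\epsilon_k(\ell_k)\geq\prod_{i=2}^ke^{-44\lambda-\omega_k}\hat p_i,\qquad
3h_k\phi(k)\leq\prod_{i=2}^ke^{-\omega_i}\hat p_i .
\]
For $k\geq3$,
\[
\sum_{i=2}^k(\omega_i-\omega_k)\geq B\lambda\sum_{i=2}^k\Bigl(1-\frac ik\Bigr)\geq\frac{B\lambda(k-1)}6\geq44\lambda(k-1).
\]
So $3h_k\phi(k)\leq\epsilon_k(\ell_k)$, and Corollary~\ref{cor:synthesis}(1) applies to every $X\in\mathcal X_k$. Let $c_k(X)\in B_\infty(\ell_k)$ be the element that it provides. If $k<N^{2/3}$, then \eqref{eq:corrector} follows from Lemma~\ref{lem:bracket}(3) with $s\leq3h_k$. If $k\geq N^{2/3}$, then $c_k(X)=e^{X+F}$ with $\|F\|_{\op}\leq2e^{-N^{2.1}}$. In this case \eqref{eq:corrector} holds because
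\[
|F|_{k+1}\leq2^{N+1}e^{-N^{2.1}}/\phi(k_*+1),
\]
while $\phi(k_*+1)$ and $h_k$ are both at least $e^{-O(N^2)}$.

Now let $U$ be the endpoint of a control of $d_I$-length $L'\leq L$. Parametrize it with constant speed on $[0,T]$, where $T=\lceil8NL\rceil$. By \eqref{eq:norms}, Proposition~\ref{prop:multiscale} applies. The factors of type~(a) have total infinite-cliff complexity at most $L'$, so
\[
\C_\infty(\tilde g)\leq L'+\sum_{k=3}^{k_*}\frac T{h_k}\ell_k\leq L'+NTe^{-2\lambda}.
\]
By the choice of $B$, the remaining error satisfies
\[
d_1(U,\tilde g)\leq2Te^{-B\lambda(k_*-1)}\prod_{j=2}^K\hat p_j\leq e^{-25\lambda N}\prod_{j=2}^K\hat p_j .
\]
Corollary~\ref{cor:synthesis}(2) gives $\C_\infty(U\tilde g^{-1})\leq e^{-2\lambda}L$. Therefore $\C_\infty(U)\leq L'+e^{-\lambda}L$.

Finally, a curve of any length $L'$ can be cut into at most $1+L'/L$ pieces of length at most $L$. Its endpoint thus has $\C_\infty\leq L'+e^{-\lambda}(L+L')$. Taking the infimum over curves and using right invariance completes the proof.
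\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(2)]
By assumption, $I_0,\dots,I_k\leq\bar I_k^{1-\delta}$. Put $y=4^N/L=e^{\chi N}$, where $\chi=\ln4-\psi>0$. We claim that there are $2\leq j\leq K$ and $0<\xi\leq1$ such that
\begin{equation}\label{eq:claim1}
\C_I(e^{xP})\leq e^{-3\lambda}/y\qquad\text{whenever }w(P)\leq j\text{ and }|x|\leq\xi,
\end{equation}
and
\begin{equation}\label{eq:claim2}
\xi\geq e^{c_1N^2}\prod_{i=2}^{j-1}\hat p_i,
\end{equation}
where $c_1>0$ depends only on $\psi$ and $\delta$. To prove this, fix $\rho\in(0,\frac14)$ so small that
\begin{equation}\label{eq:rho}
2\rho\ln5+\ln4-\mathcal D(2\rho)<\delta\chi/4 .
\end{equation}

Suppose first that $k\geq\rho N$. Take $j=\min\{k,K\}$ and $\xi=e^{-3\lambda}y^{-1}\bar I_k^{-(1-\delta)/2}$. The curve $t\mapsto e^{txP}$ proves \eqref{eq:claim1}. By Lemma~\ref{lem:count},
\[
\bar I_k^{-1/2}\geq N^{-3N}\prod_{i=2}^{j-1}\hat p_i,\qquad
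\bar I_k^{\delta/2}\geq e^{\delta\beta(\psi)N(k-2)/2}.
\]
Thus \eqref{eq:claim2} holds with $c_1=\delta\rho\beta(\psi)/3$.

Suppose now that $k<\rho N$. Put $r=\lceil\rho N/(k-1)\rceil$ and $j=r(k-1)+1$, so that $\rho N\leq j\leq2\rho N$. Since $\hat p_i\geq1/y$, the penalties $I_0,\dots,I_k$ are at most $q:=y^{2(k-2)(1-\delta)}$. By Lemma~\ref{lem:rotation}, \eqref{eq:claim1} holds with
\[
\xi=\bigl(5^re^{3\lambda}y\sqrt q\bigr)^{-r}.
\]
Because $k\geq3$, we have $y\sqrt q\leq y^{(k-1)(1-\delta/2)}$. Hence
\[
\xi\geq5^{-j^2}e^{-3\lambda j}y^{-(j-1)(1-\delta/2)},\qquad\text{while}\qquad
\prod_{i=2}^{j-1}\hat p_i\leq(m_j/y)^{j-2}.
\]
By Lemma~\ref{lem:count}(2), the logarithm of the ratio of these two bounds is at least
\[
jN\Bigl(\frac{\delta\chi}2-2\rho\ln5-\ln4+\mathcal D(2\rho)-o(1)\Bigr).
\]
By \eqref{eq:rho}, this gives \eqref{eq:claim2} with $c_1=\rho\delta\chi/4$. The claim is proved.

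Apply Proposition~\ref{prop:synthesis} on all of $\g$, with $\ell=L$. Its hypothesis \eqref{eq:seed} is exactly \eqref{eq:claim1}. By \eqref{eq:claim2} and Lemma~\ref{lem:count}(2),
\[
\epsilon\geq\exp\bigl(-(\beta(\psi)-c_1+o(1))N^2\bigr).
\]
So $B_1(e^{-bN^2})\subset B_I(L)$ for some $b\in(0,\beta(\psi))$ that depends only on $\psi$ and $\delta$. Since $\beta$ is continuous, there is $c>0$ with $\psi+c<\ln4$ and $b<\beta(\psi+c)$. Proposition~\ref{prop:measure}, applied with $\psi+c$, completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cliff}]
By Lemma~\ref{lem:LZ}, every $U$ can be written as $U=Vg$ with
\[
\C_\infty(g)\leq\C_q(U),\qquad\C_1(V)\leq O(N4^N)/\sqrt q=e^{-(b+o(1))N^2}.
\]
Let $\psi''\in[0,\ln4)$ satisfy $\beta(\psi'')<b$. Corollary~\ref{cor:synthesis}(2) and Lemma~\ref{lem:count}(2) give $\C_\infty(V)\leq e^{-2\lambda}e^{\psi''N}$. Hence
\[
\Delta(q)\leq e^{-2\lambda}e^{\psi''N}.
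\]
If $b>\beta(0)$, we may take $\psi''=0$, which proves~(1). If $0<b<\beta(0)$, letting $\psi''$ decrease to $\psi$ proves the upper bound in~(2). If $b=0$, that upper bound follows from the diameter bound in Lemma~\ref{lem:LZ}.

For the lower bound, let $0\leq\psi'<\psi$ and choose $b'\in(b,\beta(\psi'))$. Since $d_q\leq\sqrt q\,d_1$, the ball $B_q(1)$ contains $B_1(e^{-b'N^2})$ for large $N$. The measure estimate in~(2) now follows from Proposition~\ref{prop:measure}. In particular, $B_q(1)$ is not contained in $B_\infty(e^{\psi'N})$, so $\Delta(q)\geq e^{\psi'N}-1$. Letting $\psi'$ increase to $\psi$ completes the proof.
\end{proof}

\end{document}
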